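\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Cc}{\mathcal{C}_c^{\infty}(\MM)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\textbf{A short proof of exponential ergodicity for self-repelling diffusions on a compact manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bena\"im and Gauthier proved that a self-repelling diffusion on a compact Riemannian manifold $M$, with a kernel built from $n$ eigenfunctions of the Laplacian, defines a strong Feller process on $M\times\RR^n$ which converges exponentially fast to equilibrium in $L^2$ and in total variation. We give a short proof of this result. Each Hermite coefficient of $P_tg$ is a forced harmonic oscillator, and Bessel's inequality bounds the velocities and the forces of all these oscillators by the dissipation. This controls $\int_0^\infty\|P_tg\|^2dt$ for centered $g$, and the decay follows. No hypocoercivity theorem is used. The rate is explicit, and is at least twice the rate of Bena\"im and Gauthier once a missing spectral gap factor is restored in the latter.
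\end{abstract}

\noindent\textbf{Keywords:} self-interacting diffusions, degenerate diffusions, strong Feller property, exponential ergodicity, Hermite polynomials

\noindent MSC primary: 58J65, 60J60, secondary 60H10, 37A25

\section{Introduction}

Let $M$ be a smooth, compact, connected, oriented Riemannian manifold without boundary, let $V:M\times M\to\RR$ be smooth, and write $V_x=V(x,\cdot)$. We consider the process driven by its own past according to
\begin{equation}\label{eq:sid}
dX_t=\sigma\,dB_t(X_t)-\Big(\int_0^t\nabla V_{X_s}(X_t)\,ds\Big)dt,
\end{equation}
where $\sigma>0$ and $\{B_t\}$ is a Brownian vector field. The version in which the integral is divided by $t$ was studied by Bena\"im, Ledoux and Raimond \cite{BLR}. On the line, (\ref{eq:sid}) is the Brownian polymer of Durrett and Rogers \cite{DR}, for which Tarr\`es, T\'oth and Valk\'o \cite{TTV} found a Gaussian stationary environment.

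Bena\"im and Gauthier \cite{BG} treated positive kernels which are diagonal in finitely many eigenfunctions of the Laplacian. In that case (\ref{eq:sid}) becomes a degenerate diffusion on $M\times\RR^n$. They showed that it is strong Feller and positive Harris recurrent, and that it converges to an explicit law $\mu$ at an explicit exponential rate.

We know of two proofs of the exponential decay. The one in \cite{BG} applies the hypocoercivity theorem of Dolbeault, Mouhot and Schmeiser \cite{DMS}, in the form given by Grothaus and Stilgenbauer \cite{GS}. It needs cores for several closed operators, a resolvent, and elliptic estimates for the Ornstein--Uhlenbeck operator. The one by L\"orler \cite{Lor} shows that the process is a second-order lift of an Ornstein--Uhlenbeck process, in the sense of \cite{EL}, and applies the flow Poincar\'e inequality of \cite{EGHLM}. It gives better rates, and it takes the invariant law and a core from \cite{BG}. For Langevin dynamics, Fan, Li and Lu \cite{FLL} have since obtained sharp rates from the modified norm of \cite{DMS}, by changing the shift in the resolvent.

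The proof below replaces these frameworks by a pair of scalar differential equations and Bessel's inequality. It involves no modified norm, no inverse operator, no elliptic or space-time divergence estimate, and no domain of an unbounded operator. We also reverse the order of \cite{BG}: the $L^2$ decay comes first, and uniqueness, recurrence and convergence in total variation follow from it in a few lines. Apart from textbook facts we quote only H\"ormander's theorem and Aronszajn's theorem. As in \cite{BG}, they serve to produce a smooth transition density.

Several ingredients are borrowed. The decomposition into creation and annihilation operators is used for the polymer in \cite{TTV}. Identity (\ref{eq:lift}) below appears in \cite{BG} and is the lift property of \cite{Lor}. The products that we differentiate in (\ref{eq:virial}) add up, formally, to the corrector of H\'erau \cite{Her} and \cite{DMS} with the zero shift of \cite{FLL}. Passing from a time integral to exponential decay goes back to Datko \cite{Dat}, and we use the Haraux--Komornik argument from the theory of damped waves \cite{Kom}. The bracket computation is a condensed form of the one in \cite{BG}. Our contribution is the mode-by-mode argument of Section \ref{s:L2} which combines them.

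\subsection*{A motivating example: the periodic case}

Take $M=\RR/2\pi\ZZ$ and $V(x,y)=\cos(y-x)$. The process $X_t$, together with $U_{1,t}=\int_0^t\cos X_s\,ds$ and $U_{2,t}=\int_0^t\sin X_s\,ds$, has generator
$$L=\tfrac{\sigma^2}{2}\partial_x^2+(u_1\sin x-u_2\cos x)\partial_x+\cos x\,\partial_{u_1}+\sin x\,\partial_{u_2}.$$
One computes
$$Lu_1=\cos x,\qquad L^2u_1+\tfrac12u_1=\tfrac12\big(u_1\cos 2x+u_2\sin 2x-\sigma^2\cos x\big).$$
So $q(t)=\mathbb{E}(U_{1,t})$ is an oscillator whose velocity $\dot q$ and force $\ddot q+\frac12q$ are expectations of functions with zero mean in $x$. The noise acts on $x$ and makes such expectations small. An oscillator cannot stay away from the origin while its velocity and its force are both small, so $q$ is small too. We shall apply this reasoning to every Hermite polynomial in $u$.

\section{Description of the model}\label{s:model}

We write $\nabla$ and $\Delta_M$ for the gradient and the Laplacian of $M$, and $\nu$ for the Riemannian measure $dx$ normalized to have mass one. The kernel is
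$$V(x,y)=\sum_{j=1}^na_je_j(x)e_j(y),$$
where
\begin{equation}\label{eq:norm}
a_j>0,\qquad \Delta_Me_j=\lambda_je_j,\qquad\lambda_j<0,\qquad\int_Me_je_k\,d\nu=\delta_{jk}.
\end{equation}
If the $e_j$ are given orthonormal for $dx$, multiply them by $\mathrm{vol}(M)^{1/2}$ and divide the $a_j$ by $\mathrm{vol}(M)$. This leaves $V$ unchanged and only rescales the variable $u$ below.

Let $F_1,\dots,F_N$ be smooth vector fields on $M$ with $\sum_iF_i^2=\Delta_M$, and let $(B^1,\dots,B^N)$ be a standard Brownian motion. With $U_{j,t}=\int_0^te_j(X_s)ds$, equation (\ref{eq:sid}) becomes the following system for $Y_t=(X_t,U_t)$ on $\MM=M\times\RR^n$:
\begin{equation}\label{eq:sde}
\left\{\begin{array}{rcl}
dX_t&=&\sigma\sum_{i=1}^NF_i(X_t)\circ dB^i_t-\sum_{j=1}^na_jU_{j,t}\nabla e_j(X_t)\,dt,\\[2pt]
dU_{j,t}&=&e_j(X_t)\,dt,\qquad j=1,\dots,n.
\end{array}\right.
\end{equation}
We allow any initial condition. Writing $\partial_j=\partial/\partial u_j$, the Kolmogorov operator is
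$$L=\frac{\sigma^2}{2}\Delta_M+G,\qquad G=\sum_{j=1}^n\big(e_j\,\partial_j-a_ju_j\,\nabla e_j\cdot\nabla\big).$$

The results are stated in Section \ref{s:results}. Section \ref{s:feller} deals with regularity and invariance, and Section \ref{s:L2} with the decay in $L^2(\mu)$. Section \ref{s:TV} deduces the remaining assertions.

\section{Presentation of the results}\label{s:results}

\begin{prop}\label{p:exist}
For each $y=(x,u)\in\MM$, system (\ref{eq:sde}) has a unique global strong solution $(Y^y_t)_{t\ge0}$ starting at $y$. It satisfies $|U_t-u|\le Kt$, where $K^2=\|\sum_je_j^2\|_\infty$.
\end{prop}
\begin{proof}
The coefficients are smooth, so there is a unique solution up to explosion. Since $|\dot U_t|\le K$ and $M$ is compact, there is no explosion.
\end{proof}

We set $P_tg(y)=\mathbb{E}(g(Y^y_t))$.

\begin{defin}
Put $\alpha_j=a_j|\lambda_j|$. Let $\gamma$ be the Gaussian probability on $\RR^n$ with density proportional to $\exp(-\frac12\sum_j\alpha_ju_j^2)$. We let $\mu=\nu\otimes\gamma$, and denote by $\varphi$ its density for $dy=dx\,du$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(\mu)$, for functions as well as vector fields, and $\mu(g)=\int g\,d\mu$.
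\end{defin}

The three theorems below correspond to Theorems 5, 6 and 7 of \cite{BG}.

\begin{theorem}\label{t:erg}
\begin{enumerate}
\item[1)] The semigroup $(P_t)$ is strong Feller. Moreover $P_t(y,dz)=p_t(y,z)dz$, where $p$ is smooth on $(0,\infty)\times\MM\times\MM$ and $\partial_tp=L_z^*p$. Here $L^*$ is the formal adjoint of $L$ for $dz$.
\item[2)] The only invariant probability is $\mu$, and $P_tg(y)\to\mu(g)$ for every $y$ and every bounded measurable $g$. The process is positive Harris recurrent: if $\mu(R)>0$, then $\int_0^\infty\mathbf 1_R(Y^y_t)dt=\infty$ almost surely, for every $y$.
\item[3)] For every $y$, $\int_\MM|p_t(y,z)-\varphi(z)|dz\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

To state the rate, let $\eta_1>0$ be the smallest nonzero eigenvalue of $-\Delta_M$, and put
$$\Lambda=\min_j\alpha_j,\qquad a_*=\min_ja_j,\qquad\rho=\Big(1+\frac1\Lambda\sum_j\alpha_j\Big)^{1/2},$$
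$$c_{jk}=\frac{\nabla e_j\cdot\nabla e_k}{|\lambda_k|},\qquad b_{jk}=e_je_k-c_{jk},\qquad\kappa=\Big(\sum_{j,k}\|b_{jk}\|^2\Big)^{1/2}+\rho\Big(\sum_{j,k}\|c_{jk}\|^2\Big)^{1/2},$$
\begin{equation}\label{eq:tau}
\tau=\frac{2}{\sqrt\Lambda}+\frac{3}{\eta_1\sigma^2}+\Big(\frac{\sigma}{2\sqrt{a_*}}+\frac{\kappa}{\sigma\sqrt{\eta_1}}\Big)^2.
\end{equation}

\begin{theorem}\label{t:L2}
For all $\eta>0$, $g\in L^2(\mu)$ and $t\ge0$,
$$\|P_tg-\mu(g)\|\le\sqrt{1+\eta}\;e^{-\lambda t}\,\|g-\mu(g)\|,\qquad\text{where }\ \lambda=\frac{\eta}{1+\eta}\,\frac1{2\tau}.$$
\end{theorem}

\begin{theorem}\label{t:TV}
Let $y\in\MM$ and $h_y=p_1(y,\cdot)/\varphi$. Then $h_y\in L^2(\mu)$ and, with $\eta$ and $\lambda$ as above, for all $t\ge1$,
$$\|P_t(y,\cdot)-\mu\|_{TV}:=\int_\MM|p_t(y,z)-\varphi(z)|dz\le\sqrt{1+\eta}\;\|h_y-1\|\,e^{-\lambda(t-1)}.$$
\end{theorem}

In \cite{BG} the prefactor is $\sqrt{1+2\eta}$, and the rate is expressed through
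$$N_2=\frac{2n\max_j\|\nabla e_j\|_\infty^2}{\min_j|\lambda_j|}\Big(4+\sum_j\alpha_j\Big)^{1/2}+4K^2,\qquad D=2+(1+N_2)^2,\qquad S=\sum_j|\lambda_j|,$$
$$K_1=\frac1{4D}\Big(\frac{\Lambda}{1+\Lambda}\Big)^2,\qquad K_2=\frac{(1+N_2)S}{D},\qquad K_3=\frac{S^2}{4D}.$$
The next proposition shows that Theorems \ref{t:L2} and \ref{t:TV} contain that rate.

\begin{prop}\label{p:compare}
We have $\displaystyle\lambda\ge2\eta_1\cdot\frac{\eta}{1+\eta}\,\frac{K_1\sigma^2}{1+K_2\sigma^2+K_3\sigma^4}$.
\end{prop}

\begin{rem}
The rate printed in \cite{BG} is the right-hand side without the factor $2\eta_1$, and with the $e_j$ orthonormal for $dx$. The proof given there produces a factor $\eta_1$, as noted in \cite{Lor}, and it computes with the normalization (\ref{eq:norm}). Both corrections are necessary, as two examples with $n=1$ and $a_1=1$ show.
\begin{enumerate}
\item[(i)] On $\RR^3/(\ZZ\times R\ZZ\times R^{-1}\ZZ)$, which has volume one, take $e_1=\sqrt2\cos2\pi x_1$. The printed rate does not depend on $R$. However $g=\cos(2\pi x_2/R)$ satisfies $P_tg=e^{-2\pi^2\sigma^2t/R^2}g$.
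\item[(ii)] On $(\RR/2\pi\ZZ)^d$, where $\eta_1=1$, normalizing for $dx$ gives $e_1=\varepsilon\cos x_1$ with $\varepsilon=\sqrt2(2\pi)^{-d/2}$. The printed rate stays bounded below as $d\to\infty$. However $g=u_1$ is centered, has norm one, and satisfies $\|P_tg-g\|\le\varepsilon t$.
\end{enumerate}
\end{rem}

\begin{rem}
The time $\tau$ is of order $\sigma^2/a_*+C\sigma^{-2}$, like the relaxation time bound of \cite{Lor}. We do not claim to improve the constant $C$ found there.
\end{rem}

\section{Regularity and invariance}\label{s:feller}

\subsection*{Proof of assertion 1) of Theorem \ref{t:erg}}

These are the two results that we quote.

\begin{thmA}[H\"ormander \cite{Hor}; Ichihara and Kunita {\cite[Theorem 3]{IK}}]
Consider a nonexploding equation $dY=Z_0(Y)dt+\sum_{i=1}^NZ_i(Y)\circ dB^i$ with smooth coefficients on a connected oriented Riemannian manifold. Assume that $Z_1,\dots,Z_N$, together with the iterated Lie brackets of $Z_0,\dots,Z_N$, span every tangent space. Then the transition probability has a density $p_t(y,z)$ which is smooth in $(t,y,z)$ for $t>0$ and solves the forward Kolmogorov equation.
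\end{thmA}

\begin{thmB}[Aronszajn \cite{Aro}]
On a connected smooth Riemannian manifold, a nonzero eigenfunction of the Laplacian does not vanish to infinite order at any point.
\end{thmB}

To each word $W=F_{i_1}\cdots F_{i_l}$ with $l\ge1$ we associate the vector field $G_W=[F_{i_1},[\cdots[F_{i_l},G]\cdots]]$ on $\MM$.

\begin{lem}\label{l:bracket}
The fields $F_i$ and $G_W$ span the tangent space of $\MM$ at every point.
\end{lem}
\begin{proof}
Comparing principal symbols in $\sum_iF_i^2=\Delta_M$ shows that the $F_i$ span the tangent spaces of $M$. So a covector at $(x,u)$ which annihilates the $F_i$ has the form $\sum_j\xi_jdu_j$. For any vector field $Z$ we have $[F_i,Z]u_j=F_i(Zu_j)$. Since $Gu_j=e_j$, this gives $G_Wu_j=We_j$. If the covector also annihilates every $G_W$, then $\sum_j\xi_je_j$ belongs to
$$\mathcal E_x=\{h\in\mathrm{span}(e_1,\dots,e_n):\ Wh(x)=0\text{ for every word }W\}.$$
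This finite dimensional space is stable under the symmetric operator $\Delta_M=\sum_iF_i^2$. If it were nontrivial, it would contain an eigenfunction $h\ne0$ with some eigenvalue $\lambda_j$, and $h(x)=\lambda_j^{-1}\sum_iF_i^2h(x)=0$. Near $x$, coordinate vector fields are smooth combinations of the $F_i$, so all derivatives of $h$ would vanish at $x$ as well. This contradicts Theorem B. Hence $\xi=0$.
\end{proof}

Theorem A now provides the smooth density and the forward equation. By Proposition \ref{p:exist}, $p_t((x,u),(x',u'))=0$ when $|u-u'|>Kt$. We may therefore differentiate under the integral sign, and $P_tg(y)$ is smooth in $(t,y)\in(0,\infty)\times\MM$ for every bounded measurable $g$. This proves assertion 1).

\subsection*{Invariance of $\mu$}

For $f\in\Cc$, integration by parts in $u$ and in $x$ gives
$$\ip{e_j}{\partial_jf}=\ip{\alpha_ju_je_j}{f}=\ip{a_ju_j\nabla e_j}{\nabla f},$$
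so $\mu(Gf)=0$. Applying this to a product, we get
\begin{equation}\label{eq:ibp}
\ip{Lf}{h}=-\frac{\sigma^2}{2}\ip{\nabla f}{\nabla h}-\ip{f}{Gh}\qquad\text{for }f\in\Cc,\ h\in\mathcal C^\infty(\MM).
\end{equation}

Let $g\in\Cc$ and $f_t=P_tg$. We have seen that $f_t$ is smooth for $t>0$, and its support stays in a compact set when $t$ is bounded. It\^o's formula gives $|f_t-g|\le t\|Lg\|_\infty$ and $\partial_tf_t=\lim_{s\downarrow0}(P_sf_t-f_t)/s=Lf_t$. Taking $h=1$ and then $h=f_t$ in (\ref{eq:ibp}), and using $\ip{f_t}{Gf_t}=\frac12\mu(G(f_t^2))=0$, we find
\begin{equation}\label{eq:energy}
\frac{d}{dt}\mu(f_t)=0,\qquad\frac{d}{dt}\|f_t\|^2=-\sigma^2\|\nabla f_t\|^2.
\end{equation}
The first identity shows that $\mu$ is invariant. By Jensen's inequality, $P_t$ is then a contraction of $L^2(\mu)$.

\section{Exponential decay in $L^2(\mu)$}\label{s:L2}

Write $\bar f(u)=\int_Mf(x,u)\nu(dx)$ and $f^\perp=f-\bar f$. Then $\|f\|^2=\|\bar f\|^2+\|f^\perp\|^2$, and the Poincar\'e inequality on $M$ gives
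\begin{equation}\label{eq:poinc}
\|f^\perp\|^2\le\eta_1^{-1}\|\nabla f\|^2.
\end{equation}
Thus the dissipation in (\ref{eq:energy}) controls $f^\perp$, and it remains to control $\bar f$.

\subsection{Three Bessel inequalities}

Let $(H_m)_{m\in\NN^n}$ be the orthonormal basis of $L^2(\gamma)$ made of products of Hermite polynomials, with $H_0=1$. Let $1_j$ be the $j$-th unit vector, and set $H_m=0$ if $m$ has a negative entry. With $\partial_j^*=\alpha_ju_j-\partial_j$, the Hermite recurrences read
\begin{equation}\label{eq:ladder}
\partial_jH_m=\sqrt{\alpha_jm_j}\,H_{m-1_j},\qquad\partial_j^*H_m=\sqrt{\alpha_j(m_j+1)}\,H_{m+1_j}.
\end{equation}
Put $\omega_m=(\sum_j\alpha_jm_j)^{1/2}$. From now on $m\ne0$, so that $\omega_m^2\ge\Lambda$. Since $a_ku_k=(\partial_k+\partial_k^*)/|\lambda_k|$, we have
\begin{equation}\label{eq:GH}
GH_m=\sum_je_j\,\partial_jH_m,\qquad G^2H_m=\sum_{j,k}\big(b_{jk}\,\partial_k\partial_jH_m-c_{jk}\,\partial_k^*\partial_jH_m\big).
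\end{equation}
By (\ref{eq:norm}), $\int c_{jk}d\nu=\delta_{jk}$ and $\int b_{jk}d\nu=0$. Hence
\begin{equation}\label{eq:lift}
\overline{G^2H_m}=-\sum_j\partial_j^*\partial_jH_m=-\omega_m^2H_m.
\end{equation}

\begin{lem}\label{l:bessel}
For $f\in\Cc$,
\begin{enumerate}
\item[(a)] $\sum_m\omega_m^{-2}\ip{f}{GH_m}^2\le\|f^\perp\|^2$,
\item[(b)] $\sum_m\omega_m^{-4}\ip{\nabla f}{\nabla GH_m}^2\le a_*^{-1}\|\nabla f\|^2$,
\item[(c)] $\sum_m\omega_m^{-4}\ip{f^\perp}{G^2H_m}^2\le\kappa^2\|f^\perp\|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The functions $e_jH_l$ are orthonormal, and they are orthogonal to $\bar f$. So the $GH_m=\sum_j\sqrt{\alpha_jm_j}\,e_jH_{m-1_j}$ are orthogonal to each other and to $\bar f$, and they have norm $\omega_m$. Bessel's inequality gives (a).

(b) Similarly, the vector fields $\nabla GH_m$ are orthogonal, and
$$\|\nabla GH_m\|^2=\sum_j|\lambda_j|\alpha_jm_j=\sum_j\frac{\alpha_j^2m_j}{a_j}\le\frac{\omega_m^4}{a_*}.$$
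Bessel's inequality gives (b).

(c) By (\ref{eq:ladder}), $\partial_k\partial_jH_m=w_{jk}H_{m-1_j-1_k}$ and $\partial_k^*\partial_jH_m=\tilde w_{jk}H_{m-1_j+1_k}$, where
$$\sum_{j,k}w_{jk}^2\le\sum_{j,k}\alpha_jm_j\,\alpha_km_k=\omega_m^4,\qquad\sum_{j,k}\tilde w_{jk}^2\le\sum_{j,k}\alpha_jm_j\,\alpha_k(m_k+1)\le\rho^2\omega_m^4.$$
By (\ref{eq:GH}) and the Cauchy--Schwarz inequality,
$$\frac{|\ip{f^\perp}{G^2H_m}|}{\omega_m^2}\le\Big(\sum_{j,k}\ip{f^\perp}{b_{jk}H_{m-1_j-1_k}}^2\Big)^{1/2}+\rho\Big(\sum_{j,k}\ip{f^\perp}{c_{jk}H_{m-1_j+1_k}}^2\Big)^{1/2}.$$
For any $b\in\mathcal C(M)$ the functions $bH_l$, $l\in\NN^n$, are orthogonal with norm $\|b\|$, so $\sum_l\ip{f^\perp}{bH_l}^2\le\|b\|^2\|f^\perp\|^2$. Taking $\ell^2$ norms in $m$ therefore gives (c).
\end{proof}

\subsection{Proof of Theorem \ref{t:L2}}

By contractivity and density, it suffices to treat $g\in\Cc$ with $\mu(g)=0$. Let $f_t=P_tg$ and $E(t)=\|f_t\|^2$. By (\ref{eq:energy}), $\mu(f_t)=0$ and $E$ is nonincreasing.

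\medskip\noindent\emph{Step 1: the oscillators.} Define the position, the velocity and the force
$$q_m=\ip{f_t}{H_m},\qquad v_m=-\frac{\ip{f_t}{GH_m}}{\omega_m},\qquad r_m=\frac{\frac{\sigma^2}{2}\ip{\nabla f_t}{\nabla GH_m}+\ip{f_t^\perp}{G^2H_m}}{\omega_m^2}.$$
Apply (\ref{eq:ibp}) with $h=H_m$ and with $h=GH_m$. Since $\ip{\bar f_t}{G^2H_m}=-\omega_m^2q_m$ by (\ref{eq:lift}), we obtain
$$\dot q_m=\omega_mv_m,\qquad\dot v_m=\omega_m(r_m-q_m).$$
Therefore
\begin{equation}\label{eq:virial}
\frac{2}{\omega_m}\frac{d}{dt}(q_mv_m)=2v_m^2+2q_mr_m-2q_m^2\le2v_m^2+r_m^2-q_m^2.
\end{equation}

\noindent\emph{Step 2: summing the modes.} Put $C=\frac{\sigma^2}{2\sqrt{a_*}}+\frac{\kappa}{\sqrt{\eta_1}}$. Parseval's identity, Lemma \ref{l:bessel} and (\ref{eq:poinc}) give
$$\sum_mq_m^2=\|\bar f_t\|^2,\qquad\sum_mv_m^2\le\|f_t^\perp\|^2,\qquad\sum_mr_m^2\le C^2\|\nabla f_t\|^2.$$
In particular $\sum_m2|q_mv_m|/\omega_m\le E(t)/\sqrt\Lambda$. Integrate (\ref{eq:virial}) over $[s,t]$, where $0<s<t$, bound the two boundary terms by their absolute values, and sum over $m$. This yields
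$$\int_s^t\|\bar f_\theta\|^2d\theta\le\frac{2E(s)}{\sqrt\Lambda}+\int_s^t\big(2\|f_\theta^\perp\|^2+C^2\|\nabla f_\theta\|^2\big)d\theta.$$
Add $\int_s^t\|f_\theta^\perp\|^2d\theta$ to both sides and use (\ref{eq:poinc}). By (\ref{eq:energy}) we have $\int_s^t\|\nabla f_\theta\|^2d\theta\le E(s)/\sigma^2$. Letting $t\to\infty$, we get
\begin{equation}\label{eq:datko}
I(s):=\int_s^\infty E(\theta)\,d\theta\le\Big(\frac{2}{\sqrt\Lambda}+\frac{3}{\eta_1\sigma^2}+\frac{C^2}{\sigma^2}\Big)E(s)=\tau E(s).
\end{equation}
By continuity this also holds at $s=0$.

\medskip\noindent\emph{Step 3: exponential decay.} Inequality (\ref{eq:datko}) says that $I\le-\tau I'$, so $I(s)\le\tau E(0)e^{-s/\tau}$. For $t\ge\tau$, monotonicity of $E$ gives $\tau E(t)\le I(t-\tau)\le\tau E(0)e^{1-t/\tau}$. Hence, for all $t\ge0$ and $\delta\in[0,1]$,
$$E(t)\le\min\big(1,e^{1-t/\tau}\big)E(0)\le e^{\delta(1-t/\tau)}E(0).$$
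Choose $\delta=\eta/(1+\eta)$. Then $e^\delta\le(1-\delta)^{-1}=1+\eta$, and the theorem follows.\qed

\subsection{Proof of Proposition \ref{p:compare}}

Put $\ell=1+1/\Lambda$, so that $2/\sqrt\Lambda\le\ell$. Put also $N_1=\sigma^2S/2$ and
$$\beta=\frac{n\max_j\|\nabla e_j\|_\infty^2}{\min_j|\lambda_j|}.$$
Pointwise on $M$, $(\sum c_{jk}^2)^{1/2}\le\beta$ and $(\sum b_{jk}^2)^{1/2}\le K^2+\beta$. Since $1\le\rho\le\ell(4+\sum_j\alpha_j)^{1/2}$, it follows that $\kappa\le K^2+2\rho\beta\le\ell N_2$.

Next, $\eta_1\le|\lambda_j|\le S$ for all $j$. If $a_*=a_i$, then $\eta_1/a_*\le\lambda_i^2/\alpha_i\le\ell^2S^2$. Inserting these bounds in (\ref{eq:tau}) gives
$$\eta_1\sigma^2\tau\le2\ell N_1+3+\ell^2(N_1+N_2)^2\le\ell^2\big(2+(1+N_1+N_2)^2\big)=\frac{1+K_2\sigma^2+K_3\sigma^4}{4K_1},$$
which is the claim.\qed

\section{Total variation, uniqueness and recurrence}\label{s:TV}

\subsection*{Proof of Theorem \ref{t:TV}}

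The function $h_y$ is smooth and compactly supported, so it lies in $L^2(\mu)$. Let $g$ be measurable with $|g|\le1$. The Markov property at time $1$ and the invariance of $\mu$ give
$$P_tg(y)-\mu(g)=\ip{h_y-1}{P_{t-1}g-\mu(g)}.$$
Apply the Cauchy--Schwarz inequality and Theorem \ref{t:L2}, noting that $\|g-\mu(g)\|\le1$. Taking the supremum over $g$ finishes the proof.\qed

\subsection*{Proof of assertions 2) and 3) of Theorem \ref{t:erg}}

Theorem \ref{t:TV} gives assertion 3), and also $P_tg(y)\to\mu(g)$ for bounded measurable $g$. If $\pi$ is an invariant probability, then $\pi(g)=\pi(P_tg)\to\mu(g)$ by dominated convergence, so $\pi=\mu$.

Finally, let $\mu(R)>0$, and let $\chi(y)$ be the probability that $\int_0^\infty\mathbf 1_R(Y^y_t)dt=\infty$. Start the process from $\mu$. By Theorem \ref{t:L2}, the covariance of $\mathbf 1_R(Y_s)$ and $\mathbf 1_R(Y_t)$ decays exponentially in $|t-s|$. Hence $\frac1t\int_0^t\mathbf 1_R(Y_s)ds\to\mu(R)$ in mean square, which forces $\chi=1$ $\mu$-almost everywhere. By the Markov property, $\chi(y)=\int p_1(y,z)\chi(z)dz=1$ for every $y$.\qed

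\begin{rem}
Some form of Theorem B is unavoidable, because assertion 1) implies unique continuation from open sets. Indeed, if $\sum_j\xi_je_j$ vanished on an open set for some $\xi\ne0$, then for the process started in that set, $\xi\cdot U_t$ would have an atom for small $t>0$.
\end{rem}

\end{document}
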